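\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Existence and size of uniform Lyndon interpolants\\ in propositional modal logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\K}{\mathbf{K}}
\newcommand{\KF}{\mathbf{K4}}
\newcommand{\KDF}{\mathbf{KD4}}
\newcommand{\SF}{\mathbf{S4}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Grz}{\mathbf{Grz}}
\newcommand{\Go}{\mathbf{Go}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\Tg}{\mathsf{T}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\ES}{\textsc{ExpSpace}}

\begin{document}
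\maketitle

\begin{abstract}
We study uniform Lyndon interpolants in modal logics where they need not exist.
For $\KF$, $\KDF$ and $\SF$, we give an explicit formula of single exponential size which is a uniform Lyndon interpolant whenever there is one.
We prove that the existence problem is \ES-complete and that exponential modal depth cannot be avoided.
We also prove that the existence problem is decidable in every regular grammar logic, for local and for global consequence.
In addition, we answer two questions of Kurahashi: a normal logic having uniform interpolation and Lyndon interpolation has uniform Lyndon interpolation, and $\Go$ does not have uniform interpolation.
\end{abstract}

\section{Introduction}

A logic has the uniform interpolation property (UIP) if every formula has a strongest consequence among the formulas which omit some given variables.
Pitts \cite{Pit92} discovered that intuitionistic propositional logic has this property.
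It was then established for $\GL$ by Shavrukov \cite{Sha93}, for $\K$ by Ghilardi \cite{Ghi95} and Visser \cite{Vis96}, and for $\Grz$ by Visser \cite{Vis96}.

Kurahashi \cite{Kur20} combined UIP with the Lyndon interpolation property (LIP), which also controls the polarities of variables.
He proved the resulting uniform Lyndon interpolation property (ULIP) for $\GL$, $\Grz$ and twelve of the fifteen logics of the modal cube.
In all these cases, the modal depth of his interpolants is linear in the length of the given formula.
For later results on ULIP, see for example \cite{Kur24,SS26}.

The remaining three logics of the cube are $\KF$, $\KDF$ and $\SF$, and they do not have UIP \cite{GZ95,Bil07,Kur20}.
For such logics one wants to know which formulas have uniform interpolants, and what these interpolants are.
D'Agostino and Lenzi \cite{DL11} proved that the existence of a uniform interpolant is decidable in $\KF$, by a reduction to a definability problem for the $\mu$-calculus (see also Boja\'nczyk and Idziaszek \cite{BI09}).
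Lutz and Wolter \cite{LW11} proved that the corresponding problem for the global consequence relation of polymodal $\K$ is \textsc{2ExpTime}-complete, whereas the problem is undecidable in hybrid logics \cite{JKW26}.
Ghilardi, Lutz, Wolter and Zakharyaschev \cite{GLWZ06} placed the related problem of conservativity in $\SF$ in \ES.
Recently, ten Cate, Kuijer and Wolter \cite{CKW26} obtained exponential lower bounds on the size of uniform interpolants in many logics, including $\KF$ and $\SF$.
As far as we know, neither the complexity of the existence problem nor a matching upper bound on size was known for $\KF$ or $\SF$.

In this paper we determine both. Our main results on $\KF$, $\KDF$ and $\SF$ are the following. They hold for uniform interpolants as well as for uniform Lyndon interpolants.
\begin{enumerate}
\item From $\varphi$ and the occurrences to be eliminated, one can compute in time $2^{O(|\varphi|)}$ a formula, represented as a dag, which is an interpolant if any formula is. Its length when written out is $2^{O(|\varphi|^2)}$ (Theorem \ref{main}).
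\item The existence of an interpolant is \ES-complete (Corollary \ref{complete}).
\item There are formulas of length $O(n)$ which have interpolants, but none of modal depth less than $2^n$ (Theorem \ref{depth}). Thus the linear bounds for $\GL$ and $\Grz$ have no analogue here.
\end{enumerate}
We also show that decidability is not special to these logics. It holds in every regular grammar logic, locally and globally (Theorem \ref{grammar}).

In Section \ref{sec:IP}, we fix our notation and answer two problems from \cite{Kur20}. One asks whether a logic can have UIP and LIP without ULIP, and the other asks whether $\Go$ has ULIP. For normal logics, both answers are negative.
In Section \ref{sec:tangle}, we construct an interpolant for every formula in the language extended by the tangle operator.
In Section \ref{sec:upper}, we prove that if tangles can be eliminated at all, then they can be replaced by chains of a length fixed in advance. This gives the upper bounds.
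The lower bounds are proved in Section \ref{sec:lower}, for all logics between $\KF$ and $\SF$.
Regular grammar logics are treated in Section \ref{sec:grammar}.

\section{Interpolation properties and transitive models}\label{sec:IP}

Formulas are built from $\top$, $\bot$ and literals $p$, $\neg p$ by $\land$, $\lor$, $\Box$ and $\Diamond$.
Negation and implication are defined by the De Morgan laws.
We write $|\varphi|$ for the length of $\varphi$, $d(\varphi)$ for its modal depth, and $\Sub(\varphi)$ for its set of subformulas.
The \emph{dag-size} of $\varphi$ is $|\Sub(\varphi)|$.
A formula is \emph{modalized} if its main connective is a modal operator, and $n(\varphi)$ is the number of modalized subformulas of $\varphi$.
Let $v^+(\varphi)=\{p : p\in\Sub(\varphi)\}$, $v^-(\varphi)=\{p:\neg p\in\Sub(\varphi)\}$ and $v(\varphi)=v^+(\varphi)\cup v^-(\varphi)$, where literals have no proper subformulas.
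For finite sets $P,Q$ of variables, we say that $\psi$ \emph{avoids} $(P,Q)$ if $v^+(\psi)\cap P=v^-(\psi)\cap Q=\emptyset$.

\begin{defn}[\cite{Kur20}]\label{def:ULI}
A \emph{uniform Lyndon interpolant} of $(\varphi,P,Q)$ in a normal logic $L$ is a formula $\theta$ such that
\begin{enumerate}
\item $v^+(\theta)\subseteq v^+(\varphi)\setminus P$ and $v^-(\theta)\subseteq v^-(\varphi)\setminus Q$;
\item $L\vdash\varphi\to\theta$;
\item $L\vdash\theta\to\psi$ whenever $\psi$ avoids $(P,Q)$ and $L\vdash\varphi\to\psi$.
\end{enumerate}
A \emph{uniform interpolant} of $(\varphi,P)$ is defined by taking $Q=P$ and weakening Clause 1 to $v(\theta)\subseteq v(\varphi)\setminus P$.
The logic $L$ has ULIP (resp.\ UIP) if these interpolants always exist.
It has LIP if, whenever $L\vdash\varphi\to\psi$, there is $\theta$ with $L\vdash\varphi\to\theta$, $L\vdash\theta\to\psi$ and $v^\circ(\theta)\subseteq v^\circ(\varphi)\cap v^\circ(\psi)$ for $\circ\in\{+,-\}$.
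\end{defn}

ULIP implies UIP and LIP \cite{Kur20}. We first prove the converse.
The last step of the proof adapts Lyndon's argument that monotone formulas are equivalent to positive ones, which Dvorkin \cite{Dvo26} carried out for normal modal logics.

\begin{thm}\label{problem3}
Every normal logic having UIP and LIP has ULIP.
\end{thm}
\begin{proof}
Let $L$ be such a logic, and let $\varphi,P,Q$ be given. Take fresh variables $p',p''$ for each $p\in P\cup Q$.
Let $\sigma$ substitute $p\land p'$ for $p\in Q\setminus P$, $p\lor p'$ for $p\in P\setminus Q$, and $p'$ for $p\in P\cap Q$.
Let $\theta_0$ be a uniform interpolant of $(\sigma\varphi,\{p':p\in P\cup Q\})$.

Suppose that $\psi$ avoids $(P,Q)$ and $L\vdash\varphi\to\psi$.
After renaming, we may assume that no $p'$ occurs in $\psi$.
We have $L\vdash\sigma\varphi\to\sigma\psi$, and $L\vdash\sigma\psi\to\psi$ by monotonicity. Hence $L\vdash\theta_0\to\psi$.
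So it suffices to find $\theta$ satisfying Clauses 1 and 2 with $L\vdash\theta\to\theta_0$.

Let $\theta_1$ result from $\theta_0$ by substituting $p''$ for each $p\in(P\setminus Q)\cup(Q\setminus P)$, and let
\[
\varepsilon=\bigwedge_{p\in Q\setminus P}(p\to p'')\land\bigwedge_{p\in P\setminus Q}(p''\to p),\qquad
\eta=\Bigl(\bigwedge_{j\le d(\varphi)}\Box^j\varepsilon\Bigr)\to\theta_1 .
\]
In $\sigma\varphi\to\theta_0$, make the same substitution and simultaneously replace each $p'$ by $p$.
We obtain $L\vdash\varphi_1\to\theta_1$, where $\varphi_1$ is $\varphi$ with $p''\land p$ in place of $p\in Q\setminus P$ and $p''\lor p$ in place of $p\in P\setminus Q$.
Under $\varepsilon$ these formulas are equivalent to $p$. Therefore $L\vdash\varphi\to\eta$.

Since $\eta$ avoids $(P,Q)$, a Lyndon interpolant $\theta$ of $\varphi\to\eta$ satisfies Clauses 1 and 2. In particular it contains no $p''$.
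Substituting $p$ for $p''$ in $\theta\to\eta$ gives $L\vdash\theta\to\theta_0$.
\end{proof}

Let $N=(W,R,\Vdash)$ be a transitive Kripke model.
We say that $x$ \emph{sees} $y$ if $xRy$, and $R[x]$ is the set of points seen by $x$.
Such a $y$ is a \emph{strict successor} of $x$ if it does not see $x$. A \emph{strict chain} is a sequence in which each point is a strict successor of the preceding one.
A \emph{cluster} is a class of the relation `$x=y$ or $xRyRx$'. It is \emph{nondegenerate} if its points are reflexive.

For $L\in\{\KF,\KDF,\SF\}$, an \emph{$L$-model} is a \emph{finite} transitive model which is serial if $L=\KDF$ and reflexive if $L=\SF$.
Each of these logics is sound and complete for its models and is decidable in polynomial space (see \cite{Lad77,CZ97}).

We shall repeatedly use the fact that a formula cannot detect a cluster in front of a long chain. This idea goes back to \cite{GZ95}.

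\begin{defn}
Let $X$ be a set of points and $Z$ a nonempty index set.
A \emph{tower of height $d$ over $X$} consists of distinct points $z^j\notin X$, for $z\in Z$ and $0\le j\le d$, with the following properties.
The points $z^0,\dots,z^d$ satisfy the same variables. The successors of $z^j$ are the points of $X$, all $y^i$ with $y\in Z$ and $i<j$, and possibly $z^j$ itself.
We call $\{z^j:z\in Z\}$ \emph{layer $j$}.
To \emph{close} the tower is to let every point of layer $d$ see every point of layer $d$.
\end{defn}

\begin{lem}\label{tower}
Closing a tower of height $d$ does not change the truth value of any formula of modal depth at most $d$ at any point.
\end{lem}
\begin{proof}
Let $u$ be a point of the old model and $v$ a point of the new one.
Call them $j$-related if $u=v$, or if $u=z^i$ and $v=z^{i'}$ for some $z$ and some $i,i'\ge j$.
We show by induction on $j\le d$ that $j$-related points agree on formulas of depth at most $j$.
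The case $j=0$ is clear. Suppose that $u,v$ are $(j+1)$-related and $j<d$.

If $u=v$ is outside layer $d$, then it has the same successors in both models.
Otherwise $u$ and $v$ lie in layers with index greater than $j$.
A successor of one of them which lies in $X$ or in a layer with index less than $j$ is also a successor of the other.
A successor $y^i$ with $i\ge j$ is $j$-related to $y^j$, which is seen by both.
\end{proof}

The logic $\Go$ of \cite{Kur20} is $\K+\{\Box(\Box(p\to\Box p)\to p)\land(\Box(p\to\Box p)\to p)\to p\}$.
It contains $\KF$, as one sees by substituting $q\land(\Box q\to\Box\Box q)$ for $p$. It is valid on all finite transitive frames whose clusters are singletons (see \cite{Lit07}).
An announcement that $\Go$ has UIP is reported in \cite{Kur20}, but this cannot be correct for the logic as defined there.

\begin{prop}\label{go}
$\Go$ does not have UIP, and hence does not have ULIP.
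\end{prop}
\begin{proof}
Let $\varphi=\Diamond p\land\Box(p\to\Diamond p)$. Then $\KF\vdash\varphi\to\Diamond^k\top$ for all $k$.
Suppose that $\theta$ is a uniform interpolant of $(\varphi,\{p\})$ in $\Go$, and let $d=d(\theta)$.
The frame $(\{0,\dots,d\},>)$ is a tower of height $d$, and closing it makes $d$ reflexive. Both frames validate $\Go$.

In the closed frame, $\varphi$ is true at $d$ when $p$ is true only at $d$. So the variable-free formula $\theta$ is true at $d$.
By Lemma \ref{tower}, it is also true at $d$ in the original frame, where $\Diamond^{d+1}\top$ is false. This is a contradiction.
\end{proof}

\section{Tangled interpolants}\label{sec:tangle}

In this section and the next, $L$ is one of $\KF$, $\KDF$ and $\SF$.

We use the tangle operator of Dawar and Otto \cite{DO09} (see also \cite{GH17}).
\emph{Tangled formulas} are obtained by adding the formation rule $\Tg(\gamma_1,\dots,\gamma_r)$ for $r\ge1$. We count $\Tg$ as a modal operator, and it is never negated.
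A cluster \emph{realizes} $(\gamma_1,\dots,\gamma_r)$ if it is nondegenerate and each $\gamma_i$ is true at one of its points.
In an $L$-model, $x\Vdash\Tg(\gamma_1,\dots,\gamma_r)$ means that $x$ sees a cluster realizing $(\gamma_1,\dots,\gamma_r)$.
The word `formula' without qualification continues to mean a formula without $\Tg$.

\begin{defn}
For $\Gamma=(\gamma_1,\dots,\gamma_r)$, let $\Ch_0(\Gamma)=\top$ and
\[
\Ch_{k+1}(\Gamma)=\Diamond(\gamma_1\land\Diamond(\gamma_2\land\dots\land\Diamond(\gamma_r\land\Ch_k(\Gamma))\dots)).
\]
The \emph{$k$-th approximant} $\alpha^k$ of a tangled formula $\alpha$ is obtained by replacing every $\Tg$ by $\Ch_k$.
\end{defn}

Thus $x\Vdash\Ch_k(\Gamma)$ if and only if there is a path from $x$ consisting of $k$ \emph{rounds}. Each round consists of $r$ further points, which satisfy $\gamma_1,\dots,\gamma_r$ in turn.
For such a path we write $y_0=x$, and $y_j$ for the last point of round $j$.
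Notice that
\begin{equation}\label{round}
\text{if }y_{j+1}Ry_j,\text{ then round $j+1$ lies in a nondegenerate cluster seen by }x.
\end{equation}

\begin{lem}\label{approx}
In every $L$-model, $\alpha$ implies $\alpha^k$ at every point. The converse holds if all strict chains have at most $k$ points.
\end{lem}
\begin{proof}
Both statements follow by induction on $\alpha$. For the first, go around a realizing cluster $k$ times.
For the second, $y_0,\dots,y_k$ is not a strict chain, so \eqref{round} applies.
\end{proof}

Now fix $\varphi$, $P$ and $Q$, and let $n=n(\varphi)$.
A \emph{type} is a set $t\subseteq\Sub(\varphi)$ with the following properties. It contains neither $\bot$ nor a pair $p,\neg p$. It contains both conjuncts of each of its conjunctions, and some disjunct of each of its disjunctions.
If $L=\SF$, we also require that $\Box\delta\in t$ implies $\delta\in t$.
Let $\lambda_t$ be the conjunction of the literals in $t$ which avoid $(P,Q)$, and let $\mu(t)$ be the set of modalized members of $t$.

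For $t,s\subseteq\Sub(\varphi)$, we write $t\lhd s$ if
\begin{itemize}
\item $\Box\delta\in t$ implies $\delta,\Box\delta\in s$, and
\item $\Diamond\delta\in s$ implies $\Diamond\delta\in t$.
\end{itemize}
This relation is transitive, and $t\lhd s$ is equivalent to $\mu(t)\lhd s$. For $L=\SF$ it is reflexive on types.
In an $L$-model, the set $\tp(x)$ of subformulas of $\varphi$ true at $x$ is a type, and $xRy$ implies $\tp(x)\lhd\tp(y)$.

The \emph{rank} of a set $\mu$ of modalized subformulas is the number of $\Diamond$-formulas in $\mu$ plus the number of $\Box$-subformulas of $\varphi$ outside $\mu$.
It is at most $n$. If $\mu\lhd s$ and $\mu(s)\ne\mu$, then $\mu(s)$ has smaller rank than $\mu$.

\begin{defn}\label{Theta}
By recursion on the rank of $\mu$, with $s$ ranging over types, we define
\begin{align*}
H_\mu&=\bigvee\{\lambda_s\land Y_{\mu(s)}:\mu\lhd s,\ \mu(s)\ne\mu\},\\
\Lambda_\mu&=\bigvee\{\lambda_s:\mu\lhd s,\ \mu(s)=\mu\},\\
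D_\mu&=\Bigl(\bigwedge_{\Diamond\delta\in\mu}\Diamond H^\delta_\mu\Bigr)\lor\Tg\bigl((\Diamond H^\delta_\mu\lor\Lambda^\delta_\mu)_{\Diamond\delta\in\mu}\bigr),\\
Y_\mu&=D_\mu\land\Box\bigl(H_\mu\lor(\Lambda_\mu\land D_\mu)\bigr).
\end{align*}
Here $H^\delta_\mu$ and $\Lambda^\delta_\mu$ are defined like $H_\mu$ and $\Lambda_\mu$, with the additional condition $\delta\in s$. If $\mu$ contains no $\Diamond$-formula, then $D_\mu=\top$.
Finally, let
\[
X_t=\lambda_t\land Y_{\mu(t)}\quad\text{and}\quad\Theta=\bigvee\{X_t: t\text{ is a type and }\varphi\in t\}.
\]
\end{defn}

It is known that fixed points supply the uniform interpolants missing over transitive frames (see \cite{DH00,DL11}). What we need is the particular shape of $\Theta$.
The model constructed in the next proof is a product of the kind used in \cite{Vis96,Kur20}.

\begin{lem}\label{tangled}
The following implications hold at every point of every $L$-model:
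\begin{enumerate}
\item $\varphi\to\Theta$;
\item $\Theta\to\psi$, whenever $\psi$ avoids $(P,Q)$ and $L\vdash\varphi\to\psi$.
\end{enumerate}
\end{lem}
\begin{proof}
1. Write $\mu(x)$ for $\mu(\tp(x))$. We prove $x\Vdash X_{\tp(x)}$ by induction on the rank of $\mu=\mu(x)$.

We first show that every $y$ with $\mu(y)=\mu$ satisfies $D_\mu$.
Choose $y'\in\{y\}\cup R[y]$ such that $\mu(y')=\mu$ and no strict successor of $y'$ has this property.
For each $\Diamond\delta\in\mu$, choose a successor $z_\delta$ of $y'$ satisfying $\delta$.
If $\mu(z_\delta)\neq\mu$, then $y'\Vdash\Diamond H^\delta_\mu$ by the induction hypothesis.
Otherwise $z_\delta\Vdash\Lambda_\mu^\delta$, and $z_\delta$ lies in the cluster of $y'$, which is then nondegenerate.
If the first case occurs for all $\delta$, then $y$ satisfies the first disjunct of $D_\mu$. If not, it satisfies the second.

In particular $x\Vdash D_\mu$. A successor $y$ of $x$ satisfies $H_\mu$ if $\mu(y)\ne\mu$, and satisfies $\Lambda_\mu\land D_\mu$ otherwise.
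Since also $x\Vdash\lambda_{\tp(x)}$, we obtain $x\Vdash X_{\tp(x)}$.

2. Given an $L$-model $N$, define $M$ as follows.
Its points are the pairs $(x,t)$ with $x\Vdash X_t$. The pair $(x,t)$ sees $(y,s)$ if $xRy$ and $t\lhd s$.
A variable $p$ is true at $(x,t)$ if either $p\in t$, or $\neg p\notin t$ and $x\Vdash p$.

\medskip\noindent\textbf{Claim.} Let $(x,t)$ be a point of $M$.
\begin{itemize}
\item[(a)] For each $y\in R[x]$, the point $(x,t)$ sees some $(y,s)$.
\item[(b)] For each $\Diamond\delta\in t$, the point $(x,t)$ sees some $(y,s)$ with $\delta\in s$.
\end{itemize}

Let $\mu=\mu(t)$. By transitivity, every successor of $x$ satisfies the second conjunct of $Y_\mu$. So it satisfies $Y_\mu$ as soon as it satisfies $D_\mu$.
Since each successor satisfies $H_\mu$ or $\Lambda_\mu\land D_\mu$, we get (a).

Clause (b) is clear if $x\Vdash\Diamond H^\delta_\mu$.
Otherwise $x$ sees a cluster realizing the tangle in $D_\mu$. No point of this cluster satisfies $\Diamond H_\mu^\delta$, so some point $y$ of it satisfies $\Lambda^\delta_\mu$.
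The point $y$ sees its own cluster. Hence it satisfies $D_\mu$, and so $Y_\mu$. This proves (b).

\medskip
The model $M$ is finite and transitive. It is reflexive if $L=\SF$, and by (a) it is serial if $L=\KDF$.
Using (b), an induction shows that every member of $t$ is true at $(x,t)$.

If a literal avoiding $(P,Q)$ is true at $(x,t)$, then by definition either it belongs to $t$ or it is true at $x$. In the first case it is also true at $x$, because $x\Vdash\lambda_t$.
Using (a), another induction shows that every formula avoiding $(P,Q)$ which is true at $(x,t)$ is true at $x$.

Now let $x\Vdash\Theta$. There is a point $(x,t)$ with $\varphi\in t$. It satisfies $\varphi$, and hence $\psi$. Therefore $x\Vdash\psi$.
\end{proof}

\begin{cor}\label{define}\leavevmode
\begin{enumerate}
\item If $\theta$ avoids $(P,Q)$ and satisfies Clauses 2 and 3 of Definition \ref{def:ULI}, then $\theta$ is equivalent to $\Theta$ in all $L$-models.
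\item If $\Theta^k$ implies $\Theta$ in all $L$-models, then $\Theta^k$ is a uniform Lyndon interpolant of $(\varphi,P,Q)$ in $L$.
\end{enumerate}
\end{cor}
\begin{proof}
Every $\Theta^k$ satisfies Clause 1 of Definition \ref{def:ULI}. By Lemmas \ref{approx} and \ref{tangled}.1, it also satisfies Clause 2. So the second statement follows from Lemma \ref{tangled}.2.

For the first statement, $\Theta$ implies $\theta$ by Lemma \ref{tangled}.2. Conversely, $\theta$ implies every $\Theta^k$, and in a given $L$-model $\Theta^k$ implies $\Theta$ for large $k$.
\end{proof}

\section{Upper bounds for $\KF$, $\KDF$ and $\SF$}\label{sec:upper}

Fix a tangled formula $\alpha$. Let $X$ be an upward closed set of points in an $L$-model.
The set $\ev(X)$ of \emph{events} of $X$ consists of the following subformulas of $\alpha$:
\begin{itemize}
\item each $\Diamond\beta$ such that $\beta$ is true at some point of $X$;
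\item each $\Box\beta$ such that $\beta$ is false at some point of $X$;
\item each $\Tg(\Gamma)$ such that some cluster in $X$ realizes $\Gamma$.
\end{itemize}
Put $\ev(x)=\ev(R[x])$. This set determines the truth values at $x$ of the modalized subformulas of $\alpha$.
The map $\ev$ is monotone in $X$, so $xRy$ implies $\ev(y)\subseteq\ev(x)$.

The next lemma says that if $\alpha$ is equivalent to a formula, then a cluster may be inserted wherever the events have stabilized.
Invariance conditions of this kind occur in the algebraic characterization of the logic EF \cite{BI09}.

\begin{lem}\label{insert}
Suppose that $\alpha$ is equivalent in all $L$-models to a formula $\theta$ of modal depth $d$.
Let $N$ be an $L$-model, $C$ a cluster of $N$, and $X$ the set of strict successors of $C$.
Let $Z\subseteq X$ be a nonempty set such that $\ev(z)=\ev(X)$ for all $z\in Z$.

Form $N^-$ by adding a tower of height $d$ over $X$, indexed by $Z$, as follows. The point $z^j$ satisfies the same variables as $z$, and is reflexive if and only if $z$ is. An old point sees all the new points if it belongs to $C$ or sees $C$, and sees none of them otherwise.
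Let $N[C,Z]$ be obtained by closing the tower. Then $N[C,Z]$ is an $L$-model, and
\begin{enumerate}
\item $\alpha$ has the same truth value in $N$ and in $N[C,Z]$ at every point of $N$;
\item in $N[C,Z]$, every subformula of $\alpha$ true at $z\in Z$ is true at each $z^j$.
\end{enumerate}
\end{lem}
\begin{proof}
The old points which see the tower form a downward closed set disjoint from $X$, and they all see $X$. Hence both new models are transitive. They inherit seriality and reflexivity from $N$.

1. Define $f\colon N^-\to N$ by $f(z^j)=z$, and $f(u)=u$ for old points $u$.
We show by induction on $\beta\in\Sub(\alpha)$ that $u$ and $f(u)$ agree on $\beta$.
The image under $f$ of the set of successors of $u$ is $R[u]$ if $u$ is old, and is $X$ if $u$ is new.
The only new nondegenerate clusters of $N^-$ are the singletons $\{z^j\}$ with $z$ reflexive. By the induction hypothesis, if such a singleton realizes the arguments of $\beta$, then so does the cluster of $z$, which lies in $X$.
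It follows that a modalized $\beta$ is an event of $u$ in $N^-$ if and only if it belongs to $\ev(u)$ in $N$ when $u$ is old, or to $\ev(X)=\ev(z)$ when $u=z^j$. This completes the induction.

Thus passing from $N$ to $N^-$ preserves the truth value of $\alpha$ at old points.
By Lemma \ref{tower}, passing from $N^-$ to $N[C,Z]$ preserves that of $\theta$, and hence that of $\alpha$.

2. Truth values on $X$ are unchanged. We argue by induction on the subformula.
The propositional cases are immediate. The cases of $\Diamond$ and $\Tg$ hold because $z^j$ sees everything that $z$ sees.
Suppose $z\Vdash\Box\beta$. Then $\Box\beta\notin\ev(z)=\ev(X)$, so $\beta$ is true throughout $X$, and in particular on $Z$.
By the induction hypothesis, $\beta$ is true at all new points. Therefore $z^j\Vdash\Box\beta$.
\end{proof}

The essential point of the following theorem is that the bound does not depend on the depth $d$ of the equivalent formula.

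\begin{thm}\label{bounded}
Let $\alpha$ be a tangled formula with at most $e$ modalized subformulas.
If $\alpha$ is equivalent in all $L$-models to some formula, then it is equivalent in all $L$-models to $\alpha^{2e+2}$.
\end{thm}
\begin{proof}
Let $k=2e+2$, and let $N=(W,R,\Vdash)$ be an $L$-model. By Lemma \ref{approx}, it suffices to show that $\alpha^k$ implies $\alpha$ in $N$.

Enumerate the clusters of $N$ as $C_1,\dots,C_m$, so that every cluster comes after the clusters of its strict successors.
Put $N_0=N$. Given $N_{i-1}$, let $X_i$ be the set of strict successors of $C_i$ in $N_{i-1}$, and let
\[
Z_i=\{z\in X_i\cap W:\ev(z)=\ev(X_i)\text{ in }N_{i-1}\}.
\]
Put $N_i=N_{i-1}[C_i,Z_i]$ if $Z_i\ne\emptyset$, and $N_i=N_{i-1}$ otherwise. Let $N^*=N_m$.

The relation on $W$ never changes.
By the choice of the enumeration, no point of $X_i$ sees a point added at stage $i$ or later, and no point added at stage $i$ sees a point added later.
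So the definition of $Z_i$ may be read in $N^*$, and Lemma \ref{insert}.2 remains true in $N^*$ for the points added at stage $i$.

\medskip\noindent\textbf{Claim.} For $x\in W$ and $\beta\in\Sub(\alpha)$, if $\beta^k$ is true at $x$ in $N$, then $\beta$ is true at $x$ in $N^*$.

\medskip
We argue by induction on $\beta$. The propositional cases and the case of $\Diamond$ are immediate.

Let $\beta=\Box\gamma$. By the induction hypothesis, $\gamma$ is true in $N^*$ at all successors of $x$ which lie in $W$.
Any other successor of $x$ is a point $z^j$ with $z\in W$. It sees $z$, so $xRz$. Hence $\gamma$ is true at $z$, and so at $z^j$ by Lemma \ref{insert}.2.

Let $\beta=\Tg(\gamma_1,\dots,\gamma_r)$. In $N$ there is a path of $k$ rounds from $x$. By the induction hypothesis, the points of each round satisfy $\gamma_1,\dots,\gamma_r$ in $N^*$.
From now on, events are computed in $N^*$.
The sequence
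\[
\ev(y_0)\supseteq\ev(y_2)\supseteq\dots\supseteq\ev(y_{2e+2})
\]
consists of $e+2$ subsets of a set with at most $e$ elements. Thus $\ev(y_j)=\ev(y_{j+2})$ for some $j$.
If $y_{j+1}Ry_j$, then we are done by \eqref{round}.
Otherwise, let $C_i$ be the cluster of $y_j$. Then $y_{j+1}\in X_i$, so every point $z$ of round $j+2$ belongs to $X_i$, and
\[
\ev(y_{j+2})\subseteq\ev(z)\subseteq\ev(X_i)\subseteq\ev(y_j).
\]
Hence the whole of round $j+2$ lies in $Z_i$.
By Lemma \ref{insert}.2, the last layer of the tower added at stage $i$ is a cluster realizing $(\gamma_1,\dots,\gamma_r)$. It is seen by $y_j$, and so by $x$. This proves the claim.

\medskip
If $\alpha^k$ is true at $x$ in $N$, then $\alpha$ is true at $x$ in $N^*$ by the claim. By Lemma \ref{insert}.1, applied at each stage, $\alpha$ is true at $x$ in $N$.
\end{proof}

For the decision procedure we need one more lemma. It is the usual selection of maximal points.

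\begin{lem}\label{select}
Suppose that $\alpha$ has $e$ modalized subformulas, one of which is $\Diamond\top$.
For every $L$-model $N$ and point $w$, there is an $L$-model containing $w$ whose strict chains have at most $e+1$ points and in which $w$ satisfies the same subformulas of $\alpha$ as in $N$.
\end{lem}
\begin{proof}
For a cluster $C$, let $X_C$ be the set of its strict successors.
Take the submodel consisting of the cluster of $w$ and all clusters $C$ with $\ev(C\cup X_C)\ne\ev(X_C)$.
Along a strict chain of clusters of the latter kind, the nonempty sets $\ev(C\cup X_C)$ strictly decrease. This gives the bound.

Every event of a point $x$ is witnessed by a cluster in $R[x]$ having no witness among its strict successors, and such a cluster is retained.
So an induction shows that all subformulas of $\alpha$ keep their truth values at all retained points. In particular seriality is preserved.
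\end{proof}

\begin{thm}\label{main}
Let $L\in\{\KF,\KDF,\SF\}$, and let $\Theta$ be the tangled formula associated with $(\varphi,P,Q)$.
Put $n=n(\varphi)$, $k=(n+2)2^{n+1}+2$ and $k'=n(\Theta\land\Theta^k\land\Diamond\top)+1$. The following are equivalent:
\begin{enumerate}
\item $(\varphi,P,Q)$ has a uniform Lyndon interpolant in $L$.
\item $L\vdash\Theta^k\to\Theta^{k'}$.
\item $\Theta^k$ is a uniform Lyndon interpolant of $(\varphi,P,Q)$ in $L$.
\end{enumerate}
If $P=Q$, they are also equivalent to the existence of a uniform interpolant of $(\varphi,P)$.

The formula $\Theta^k$ has modal depth $O(n^32^n)$, dag-size $2^{O(|\varphi|)}$ and length $2^{O(|\varphi|^2)}$. Its dag can be computed in time $2^{O(|\varphi|)}$.
\end{thm}
\begin{proof}
$(1\Rightarrow2)$: Each of the $2^n$ sets $\mu$ contributes at most $n+2$ modalized subformulas to $\Theta$.
By Corollary \ref{define}.1 and Theorem \ref{bounded}, $\Theta^k$ implies $\Theta$ in all $L$-models. In turn, $\Theta$ implies $\Theta^{k'}$.
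The same argument applies if $P=Q$ and there is a uniform interpolant.

$(2\Rightarrow3)$: Suppose that $\Theta^k$ is true and $\Theta$ is false at a point of an $L$-model.
By Lemma \ref{select}, we may assume that strict chains have at most $k'$ points. Then $\Theta^{k'}$ is false at this point by Lemma \ref{approx}, contrary to 2.
So Corollary \ref{define}.2 applies.

$(3\Rightarrow1)$: This is trivial. Moreover, a uniform Lyndon interpolant of $(\varphi,P,P)$ is a uniform interpolant of $(\varphi,P)$.

It remains to estimate the size. There are at most $2^{|\varphi|}$ types.
Regard the formulas $Y^k_\nu$ with $\nu$ of smaller rank than $\mu$ as atoms.
Then $Y_\mu^k$ has modal depth at most $kn+2$ and length $2^{O(|\varphi|)}$, because the length of $\Ch_k(\Gamma)$ is linear in $k$.
There are $2^n$ such definitions, nested at most $n+1$ deep. The bounds follow.
\end{proof}

\begin{cor}\label{upper}
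In $\KF$, $\KDF$ and $\SF$, the existence of uniform interpolants and of uniform Lyndon interpolants is decidable in exponential space.
\end{cor}
\begin{proof}
The implication in Clause 2 of Theorem \ref{main} has exponential dag-size.
Introduce a new variable for each of its subformulas. Let $\Delta$ be the conjunction of the equivalences defining these variables, and let $q$ be the variable for the whole implication.
Then Clause 2 is equivalent to $L\vdash\Delta\land\Box\Delta\to q$. This formula has exponential length, and $L$ is decidable in polynomial space.
\end{proof}

\section{Lower bounds for logics between $\KF$ and $\SF$}\label{sec:lower}

Let $\star$ be the translation which commutes with the propositional connectives and satisfies $(\Box\beta)^\star=\beta^\star\land\Box\beta^\star$ and $(\Diamond\beta)^\star=\beta^\star\lor\Diamond\beta^\star$.
Recall that $\SF\vdash\beta\leftrightarrow\beta^\star$, and that $\SF\vdash\beta$ if and only if $\KF\vdash\beta^\star$.
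The next lemma allows us to work in $\SF$. Its first part is the argument of \cite{Bil07,Kur20}.

\begin{lem}\label{star}
Let $L$ be a normal logic with $\KF\subseteq L\subseteq\SF$.
\begin{enumerate}
\item A uniform interpolant of $(\varphi^\star,P)$ in $L$ is a uniform interpolant of $(\varphi,P)$ in $\SF$.
\item Let $\theta$ be a disjunction of formulas obtained from $\varphi$ by substituting formulas over $v(\varphi)\setminus P$ for the variables in $P$. If $\SF\vdash\varphi\to\theta$, then $\theta^\star$ is a uniform interpolant of $(\varphi^\star,P)$ in $L$.
\end{enumerate}
\end{lem}
\begin{proof}
1. Let $\theta$ be such an interpolant. Clearly $\SF\vdash\varphi\to\theta$.
If $\psi$ contains no variable from $P$ and $\SF\vdash\varphi\to\psi$, then $L\vdash\varphi^\star\to\psi^\star$. So $L\vdash\theta\to\psi^\star$, and $\SF\vdash\theta\to\psi$.

2. We have $\KF\vdash\varphi^\star\to\theta^\star$.
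Each disjunct of $\theta^\star$ is obtained from $\varphi^\star$ by a substitution for $P$. So in $L$ it implies every consequence of $\varphi^\star$ which contains no variable from $P$.
\end{proof}

We need to describe exponentially many formulas by one short formula.
Fix variables $x_1,\dots,x_r$. A \emph{name} is a string of $r$ bits. We identify it with the conjunction of literals saying that $(x_1,\dots,x_r)$ has this value.
Let $\bar z$ be further variables, called \emph{parameters}, and let $\rho(\bar z)$ be a propositional formula. We say that
\[
\xi=\rho(\bar z)\land\bigwedge_{z\in\bar z}(\Box z\lor\Box\neg z)\land\chi(\bar z)
\]
\emph{lists} a family $\mathcal F$ if, up to equivalence, $\mathcal F$ consists of the formulas $\chi(\bar c)$ with $\bar c$ a tuple of constants $\top,\bot$ satisfying $\rho$.
In this case $\SF\vdash\xi\to\bigvee\mathcal F$, and each member of $\mathcal F$ is equivalent to an instance $\xi(\bar c)$.

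Each of our families is obtained by inserting names into a fixed finite number of patterns.
To list it, fill each place for a name with $\bigwedge_j(x_j\leftrightarrow z_j)$, using a separate block of parameters. Use further parameters to select the pattern, and let $\rho$ say that the choice is admissible.
Suppose that admissibility is recognized by a circuit of size $S$. With one more parameter for each gate, we obtain a listing formula $\xi$ of length $O(r+S)$.
Its modal depth is bounded by a constant, so $|\xi^\star|=O(|\xi|)$.

\subsection{Complexity}

The following standard fact is obtained by applying Cook's tableau encoding to alternating machines running in exponential time, which accept exactly \ES\ \cite{CKS81}.

\begin{fact}\label{qbf}
The following problem is \ES-hard under polynomial time reductions.
The input is a number $n\geq1$ in unary and a circuit recognizing the codes of the clauses of a $3$-CNF $F$ in the variables $p_0,\dots,p_{m-1}$, where $m=2^n$.
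The question is whether $\exists p_0\forall p_1\exists p_2\cdots\forall p_{m-1}F$ is true.
\end{fact}

\begin{thm}\label{hard}
If $\KF\subseteq L\subseteq\SF$, then the existence of uniform interpolants in $L$ is \ES-hard.
\end{thm}
\begin{proof}
We adapt Ladner's encoding of quantified Boolean formulas \cite{Lad77}.
Given an instance of Fact \ref{qbf}, choose distinct names $a$, $b$, $l_i$ for $i\le m$, and $c(i,\varepsilon)$ for $i<m$ and $\varepsilon\in\{0,1\}$. Each is coded by its kind and its indices in binary.
Put $e(i,\varepsilon)=\Box\neg c(i,1-\varepsilon)$. This formula records the choice $p_i=\varepsilon$.
Let $\Psi$ be the conjunction of $l_0$ and the following formulas:
\begin{itemize}
\item $\Box\bigl(l_i\to\Diamond(l_{i+1}\land(e(i,0)\lor e(i,1)))\bigr)$, for even $i<m$;
\item $\Box\bigl(l_i\to\Diamond(l_{i+1}\land e(i,\varepsilon))\bigr)$, for odd $i<m$ and $\varepsilon\in\{0,1\}$;
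\item $\Box\bigl(l_m\to\bigvee_{j=1}^3\Diamond c(i_j,\varepsilon_j)\bigr)$, for each clause $\bigvee_{j=1}^3(p_{i_j}=\varepsilon_j)$ of $F$.
\end{itemize}

Suppose that $\Psi$ is true at a point of an $\SF$-model.
The formulas $e(i,\varepsilon)$ persist along $R$. So the first two groups give the existential player a strategy under which every play $(\varepsilon_i)_{i<m}$ ends at a point satisfying $l_m$ and all $e(i,\varepsilon_i)$.
By the third group, this play satisfies $F$.

Conversely, given a winning strategy, take the tree of partial plays following it, ordered by extension, and name the plays of length $i$ by $l_i$.
Add a reflexive final point named $c(i,\varepsilon)$ for each $i$ and $\varepsilon$. Let it be seen by the complete plays with $p_i=\varepsilon$ and by their initial segments.
This is an $\SF$-model $N$ whose root $w$ satisfies $\Psi$.

Let $\xi$ list the negations of the conjuncts of $\Psi$. Take a new variable $u$, and put
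\[
\varphi=\xi\lor\bigl(u\land\Box(u\to\Diamond(u\land a)\land\Diamond(u\land b))\bigr).
\]
Let $P$ consist of $u$ and the parameters. The pair $(\varphi^\star,P)$ is computable in polynomial time.

If the quantified formula is false, then $\SF\vdash\neg\Psi$. So $\SF$ proves the disjunction of the instances of $\varphi$ obtained by substituting constants for $P$.
By Lemma \ref{star}.2, $(\varphi^\star,P)$ has a uniform interpolant in $L$.

Now let the quantified formula be true, and suppose that there is a uniform interpolant $\theta$, of depth $d$.
By Lemma \ref{star}.1, it is a uniform interpolant of $(\varphi,P)$ in $\SF$.
Add to $N$ a tower of height $d$ over $\emptyset$, each of whose layers consists of two reflexive points named $a$ and $b$. Let $w$ be the only old point that sees the tower. Then $\Psi$ is still true at $w$.

If the tower is closed, then $\varphi$ is true at $w$ when $u$ holds exactly at $w$ and on the last layer. So $\theta$ is true at $w$.
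By Lemma \ref{tower}, $\theta$ is also true at $w$ when the tower is not closed.
But $\SF\vdash\varphi\to\neg\Psi\lor\Ch_j(a,b)$ for all $j$, so $\theta$ implies all these consequents. For large $j$ the consequent is false at $w$, by Lemma \ref{approx}. This is a contradiction.

Thus an interpolant exists if and only if the quantified formula is false. Since \ES\ is closed under complement, the theorem follows.
\end{proof}

By Theorem \ref{main}, Corollary \ref{upper} and Theorem \ref{hard}, we obtain the following.

\begin{cor}\label{complete}
In each of $\KF$, $\KDF$ and $\SF$, the existence of uniform interpolants and the existence of uniform Lyndon interpolants are \ES-complete.
\end{cor}

\subsection{Modal depth}

The idea of the next proof is to store a bit in the choice between two tangles.
The bits of one level determine where the clusters of the next level may occur. Thus all the tangles become definable, but each level costs additional modal depth.
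Since a bit and its complement are both represented by tangles, the bits can be tested using only positive occurrences of tangles.

\begin{thm}\label{depth}
There are formulas $\varphi_n$ of length $O(n)$ and sets $P_n$ with the following property.
If $\KF\subseteq L\subseteq\SF$, then $(\varphi_n,P_n)$ has a uniform interpolant in $L$, and every such interpolant has modal depth at least $2^n$.
\end{thm}
\begin{proof}
Let $n\ge1$ and $m=2^n$. Choose distinct names $s(\ell,i)$ for $0\le\ell\le m$ and $1\le i\le m$, and $a(\ell,\varepsilon)$, $b(\ell,\varepsilon)$ for $0\le\ell<m$ and $\varepsilon\in\{0,1\}$. They are coded as before.
Take further variables $q,u_0,u_1$.

For a fixed level $\ell<m$, put $g_0^+=g_0^-=\top$ and, for $1\le i\le m$,
\[
g_i^+=\Diamond(s(\ell,i)\land u_1),\qquad g_i^-=\Diamond(s(\ell,i)\land\neg u_0).
\]
Let $A_\ell(u_0,u_1)$ be the conjunction of the formulas $\Box\beta$, where $\beta$ ranges over the following, for $\varepsilon\in\{0,1\}$:
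\begin{itemize}
\item[(A1)] $a(\ell,\varepsilon)\land\Diamond(b(\ell,\varepsilon)\land g_i^+)\to g^-_{i+1}$, for $0\le i<m$;
\item[(A2)] $a(\ell,\varepsilon)\land g_m^+\to\Diamond(b(\ell,\varepsilon)\land g_m^-)$, and the same with $a$ and $b$ exchanged;
\item[(A3)] $s(\ell+1,i)\to\Diamond(a(\ell,0)\land g_m^-)\lor\Diamond(a(\ell,1)\land g_m^-)$, for $1\le i\le m$;
\item[(A4)] $s(\ell+1,i)\to\neg\bigl(\Diamond(a(\ell,0)\land g_m^+)\land\Diamond(a(\ell,1)\land g_m^+)\bigr)$, for $1\le i\le m$.
\end{itemize}
The variables $u_0,u_1$ occur only negatively in $A_\ell$. Their intended values at level $\ell$ are $t_{\ell,0},t_{\ell,1}$, where
\[
t_{0,0}=\neg q,\qquad t_{0,1}=q,\qquad t_{\ell+1,\varepsilon}=\Tg(a(\ell,\varepsilon),b(\ell,\varepsilon)).
\]
We write $A_\ell(t_\ell)$ for $A_\ell$ evaluated with $u_\varepsilon$ true exactly where $t_{\ell,\varepsilon}$ is true. Let
\[
B_0=\Box\bigwedge_\varepsilon(u_\varepsilon\to t_{0,\varepsilon}),\qquad
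B_{\ell+1}=\Box\bigwedge_\varepsilon\bigl(u_\varepsilon\to\Diamond(u_\varepsilon\land a(\ell,\varepsilon))\land\Diamond(u_\varepsilon\land b(\ell,\varepsilon))\bigr).
\]
In an $\SF$-model, $B_\ell(t_\ell)$ is always true.
Conversely, if $B_\ell$ is true at $w$, then $u_\varepsilon$ implies $t_{\ell,\varepsilon}$ on $R[w]$. For $\ell>0$, this follows by considering a maximal cluster in which $u_\varepsilon$ holds somewhere.

Let $\varphi$ list the formulas $B_\ell\land\neg A$, where $\ell<m$ and $A$ is a conjunct of $A_\ell$. Let $P$ consist of $u_0$, $u_1$ and the parameters.
Admissibility of the names involves only comparing and incrementing numbers with $O(n)$ bits. Hence $|\varphi^\star|=O(n)$. We take $\varphi_n=\varphi^\star$ and $P_n=P$.

Call a point $w$ of an $\SF$-model \emph{defective} if $A_\ell(t_\ell)$ is false at $w$ for some $\ell<m$.
Define formulas
\[
\tau_{0,\varepsilon}=t_{0,\varepsilon},\qquad\tau_{\ell+1,\varepsilon}=\Diamond\bigl(a(\ell,\varepsilon)\land\Diamond(s(\ell,m)\land\tau_{\ell,1})\bigr).
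\]
Let $\theta$ be the disjunction of all instances of $\varphi$ obtained by substituting constants for the parameters and, for some $\ell<m$, the pair $(\tau_{\ell,0},\tau_{\ell,1})$ for $(u_0,u_1)$.

\medskip\noindent\textbf{Claim 1.} In every $\SF$-model, each point satisfying $\varphi$ is defective, and $\theta$ is true exactly at the defective points.

\medskip
If $B_\ell\land\neg A$ is true at $w$, then $u_\varepsilon$ implies $t_{\ell,\varepsilon}$ on $R[w]$. Since $\neg A$ is monotone in $u_0,u_1$, the point $w$ is defective.
Being defective does not depend on the valuation of $P$. So both $\varphi$ and $\theta$ can hold only at defective points.

For the converse, fix $w$. Call level $\ell$ \emph{correct} if the following hold on $R[w]$: each $t_{\ell,\varepsilon}$ is equivalent to $\tau_{\ell,\varepsilon}$, and every point named $s(\ell,i)$ satisfies exactly one of $t_{\ell,0},t_{\ell,1}$.
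Level $0$ is correct.

Suppose that level $\ell$ is correct and $A_\ell(t_\ell)$ is true at $w$. We show that level $\ell+1$ is correct.
Under the intended values, $g_i^+$ and $g_i^-$ are equivalent on $R[w]$, and we write $g_i$ for both. Also $\tau_{\ell+1,\varepsilon}$ is equivalent to $\Diamond(a(\ell,\varepsilon)\land g_m)$.
If a cluster in $R[w]$ contains points named $a(\ell,\varepsilon)$ and $b(\ell,\varepsilon)$, then by (A1) it satisfies $g_0,g_1,\dots,g_m$ in turn. Hence $t_{\ell+1,\varepsilon}$ implies $\tau_{\ell+1,\varepsilon}$.
By (A2), a point satisfying $a(\ell,\varepsilon)\land g_m$ starts an infinite path on which the two names alternate. As the model is finite, the path eventually stays in one cluster. Hence $\tau_{\ell+1,\varepsilon}$ implies $t_{\ell+1,\varepsilon}$.
The remaining condition is given by (A3) and (A4).

Now let $w$ be defective, and take the least $\ell$ such that $A_\ell(t_\ell)$ is false at $w$.
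Then level $\ell$ is correct. So for some conjunct $A$ of $A_\ell$, the formula $B_\ell\land\neg A$ is true at $w$ with $\tau_{\ell,\varepsilon}$ in place of $u_\varepsilon$.
Therefore $w\Vdash\theta$. This proves Claim 1.

\medskip
It follows that $\SF\vdash\varphi\to\theta$. By Lemma \ref{star}, $(\varphi_n,P_n)$ has a uniform interpolant in $L$, and every such interpolant is equivalent to $\theta$ in $\SF$.
It remains to find a defective point and a nondefective point which agree on all formulas of depth less than $m$.

We define an $\SF$-model with the following points.
\begin{itemize}
\item For each name $s(\ell,i)$, there are two points $S(\ell,i,0)$ and $S(\ell,i,1)$ with this name. There is one further point $w$ named $s(m,1)$.
\item For each $\ell<m$ and $0\le r\le m$, there is a \emph{row} $(\ell,r)$ of four points, named $a(\ell,0)$, $b(\ell,0)$, $a(\ell,1)$ and $b(\ell,1)$.
\end{itemize}
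The variable $q$ is true exactly at the points $S(0,i,1)$. Apart from $q$ and the variables used for names, all variables are false.
The relation is the least reflexive and transitive relation satisfying the following conditions.
\begin{itemize}
\item Each point of row $(\ell,r)$ sees all points of the rows $(\ell,r')$ with $r'<r$, all points $S(\ell,i,0)$, and the points $S(\ell,i,1)$ with $i\le r$.
\item The points of row $(\ell,m)$ named $a(\ell,\varepsilon)$ and $b(\ell,\varepsilon)$ see each other. They form a cluster $C(\ell,\varepsilon)$.
\item $S(\ell+1,i,\varepsilon)$ sees $C(\ell,\varepsilon)$, and $w$ sees both $C(m-1,0)$ and $C(m-1,1)$.
\end{itemize}
The point $S(\ell,i,\varepsilon)$ satisfies $t_{\ell,\varepsilon}$ but not $t_{\ell,1-\varepsilon}$.
So under the intended values for level $\ell$, a point of row $(\ell,r)$ satisfies $g_i^+$ if and only if $i\le r$, and the same holds for $g_i^-$.
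If $r<m$, a point of row $(\ell,r)$ sees no other point of that row. This gives (A1).
Only row $(\ell,m)$ among the rows of level $\ell$ satisfies $g_m^+$. This gives (A2), and it gives (A3) and (A4) at every point other than $w$.
On the other hand, (A4) for $\ell=m-1$ fails at $w$.
Thus $w$ is defective and $S(m,1,0)$ is not.

Write $x\equiv_jy$ if $x$ and $y$ agree on all formulas of modal depth at most $j$.

\medskip\noindent\textbf{Claim 2.} For $1\le\ell\le m$, any two points named $s(\ell,i)$ are related by $\equiv_{\ell-1}$.

\medskip
This is clear for $\ell=1$. Assume it for some $\ell<m$, and put $d=\ell-1$.

We first show by induction on $j\le d$ that $x\equiv_jx'$ whenever $x,x'$ have the same name and lie in rows $(\ell,r)$ and $(\ell,r')$ with $r,r'\ge j$.
The case $j=0$ is clear. Let $j<d$ and $r,r'\ge j+1$, and let $y$ be a successor of $x$. We find a successor of $x'$ related to $y$ by $\equiv_j$.
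\begin{itemize}
\item If $y$ lies in a row $(\ell,r'')$ with $r''<j$, then $x'$ sees $y$.
\item If $y$ lies in a row $(\ell,r'')$ with $r''\ge j$, take the point of row $(\ell,j)$ with the same name as $y$.
\item Otherwise $y$ is seen by some $S(\ell,i,\varepsilon)$. We have $S(\ell,i,\varepsilon)\equiv_{j+1}S(\ell,i,0)$. As the model is finite, $S(\ell,i,0)$ sees some $y'\equiv_jy$, and $x'$ sees $y'$.
\end{itemize}
By symmetry, $x\equiv_{j+1}x'$.
In particular, each point of row $(\ell,m)$ is related by $\equiv_d$ to a point of row $(\ell,m-1)$.

Now let $x,x'$ be named $s(\ell+1,i)$. Apart from $x$ and $x'$ themselves and the points of row $(\ell,m)$, they have the same successors, and these include row $(\ell,m-1)$.
Hence $x\equiv_jx'$ for all $j\le d+1$, by induction on $j$. This proves Claim 2.

\medskip
By Claim 2, $w\equiv_{m-1}S(m,1,0)$. Since $\theta$ distinguishes these points, every formula equivalent to $\theta$ in $\SF$ has modal depth at least $m$.
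\end{proof}

Consequently, the bounds on modal depth and dag-size in Theorem \ref{main} are optimal up to a constant factor in the exponent.

\section{Decidability for regular grammar logics}\label{sec:grammar}

In this section, the language has modalities $[a]$ and $\langle a\rangle$ for $a$ in a finite alphabet $A$.
A \emph{grammar} $G$ is a finite set of rules $a\to w$ with $a\in A$ and $w\in A^*$.
A \emph{$G$-model} is a possibly infinite Kripke model in which $R_w\subseteq R_a$ for every rule $a\to w$. Here $R_w$ is the composition of the relations along $w$, and is the identity if $w$ is empty.
Let $\K_G$ be the logic of all $G$-models.

Let $G_a$ be the set of words derivable from $a$. The grammar is \emph{regular} if all $G_a$ are regular languages (see \cite{Dem01}).
The logics $\K_G$ with $G$ regular include $\K+\{\Box p\to\Box^jp\}$, all fusions of $\K$, $\mathbf{KT}$, $\KF$ and $\SF$, and the description logic $\mathcal{SH}$ over any fixed role hierarchy.
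The \emph{closure} of a structure with relations $E_a$ has the relations $R_a=\bigcup_{w\in G_a}E_w$. It is a $G$-model, and every $G$-model is its own closure.

\emph{Global} interpolants are defined by reading $L\vdash\beta\to\gamma$ in Definition \ref{def:ULI} as follows: $\gamma$ is valid in every $G$-model in which $\beta$ is valid.
In description logic, this corresponds to eliminating concept names from a TBox.

We use the following theorem of Blumensath, Otto and Weyer. For infinite trees, their proof relies on a limitedness theorem of Colcombet and L\"oding which they cite as unpublished. Nothing in the preceding sections depends on it.

\begin{fact}[\cite{BOW14}]\label{bow}
Given a monadic second-order (MSO) formula $\Phi(X,y)$ positive in $X$, it is decidable whether $\Phi$ is \emph{bounded} over labelled trees, that is, whether there is $k\in\omega$ such that on every tree the iteration of $\Phi$ from $\emptyset$ reaches its least fixed point in at most $k$ steps.
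\end{fact}

\begin{thm}\label{grammar}
Let $G$ be a regular grammar. It is decidable whether $(\varphi,P,Q)$ has a uniform Lyndon interpolant in $\K_G$, and whether it has a global one. The same holds for uniform interpolants.
\end{thm}
\begin{proof}
We treat the local and the global case together.
A pointed $G$-model $(N,w)$ \emph{satisfies} $\beta$ if $\beta$ is true at $w$ in the local case, and if $\beta$ is true at all points reachable from $w$, including $w$, in the global case.
Write $\beta\models\gamma$ if every pointed $G$-model satisfying $\beta$ satisfies $\gamma$.

Let $\mathcal K$ be the finite set of all left quotients $w^{-1}G_a$.
A \emph{type} is now a set $t\subseteq\Sub(\varphi)\cup(\mathcal K\times\Sub(\varphi))$ which satisfies the propositional conditions of Section \ref{sec:tangle} and the following ones:
\begin{itemize}
\item if $[a]\delta\in t$, then $(G_a,\delta)\in t$;
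\item if $(K,\delta)\in t$ and $K$ contains the empty word, then $\delta\in t$;
\item in the global case, $\varphi\in t$.
\end{itemize}
Put $tE_as$ if $(K,\delta)\in t$ always implies $(a^{-1}K,\delta)\in s$. Let the relations $\lhd_a$ be the closure of the relations $E_a$.
Then $[a]\delta\in t$ and $t\lhd_as$ imply $\delta\in s$.

In a $G$-model, let $\tp(x)$ consist of the subformulas true at $x$ and the pairs $(K,\delta)$ such that $\delta$ is true on $R_w[x]$ for all $w\in K$.
Then $\tp(x)$ is a type, provided in the global case that $x\Vdash\varphi$. Moreover, $xR_ay$ implies $\tp(x)\lhd_a\tp(y)$.

Following the approximation method of \cite{LW11}, we define $\theta^0_t=\top$ and
\[
\theta_t^{k+1}=\lambda_t\land\bigwedge_{a\in A}[a]\bigvee_{t\lhd_as}\theta^k_s\land\bigwedge_{\langle a\rangle\delta\in t}\langle a\rangle\bigvee_{t\lhd_as,\ \delta\in s}\theta_s^k .
\]
In a given model, let $(\theta_t^\infty)_t$ be the greatest fixed point of this recursion.
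For $k\in\omega\cup\{\infty\}$, put $\theta^k=\bigvee_{t\ni\varphi}\theta_t^k$.

\medskip\noindent\textbf{Claim 1.} $\varphi\models\theta^\infty$. Moreover, if $\psi$ avoids $(P,Q)$ and $\varphi\models\psi$, then $\theta^\infty\models\psi$.

\medskip
The sets $\{x:\tp(x)=t\}$ form a post-fixed point of the recursion. This gives the first statement.
For the second, take the pairs $(x,t)$ with $x\Vdash\theta_t^\infty$. Relate $(x,t)$ to $(y,s)$ by $a$ if $xR_ay$ and $t\lhd_as$, and use the valuation from Lemma \ref{tangled}.
This is a $G$-model, because both the relations $R_a$ and the relations $\lhd_a$ obey the rules of $G$.
The fixed point equations give Clauses (a) and (b) in the proof of Lemma \ref{tangled}, for each modality.
So, as there, every subformula in $t$ is true at $(x,t)$, and every formula avoiding $(P,Q)$ which is true at $(x,t)$ is true at $x$. Claim 1 follows.

\medskip\noindent\textbf{Claim 2.} An interpolant exists if and only if, for some finite $k$, the implication $\theta^k\models\theta^\infty$ holds over the closures of all trees, taken at their roots.

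\medskip
Since the $G_a$ are regular, for each $k\le\infty$ the statement that the closure of a pointed structure satisfies $\theta^k$ is expressible in the modal $\mu$-calculus.
By bisimulation invariance and the finite model property of the $\mu$-calculus \cite{Koz88}, it makes no difference whether $\theta^k\models\theta^\infty$ is tested on all $G$-models, on finite ones, or on closures of trees.
If it holds, then $\theta^k$ is a uniform Lyndon interpolant by Claim 1.

Conversely, let $\theta$ be a uniform Lyndon interpolant, or a uniform interpolant if $P=Q$.
There are finitely many types, and $\theta_t^{k+1}$ implies $\theta_t^k$. Hence in an $\omega$-saturated model, the intersections of the truth sets of $\theta^k_t$ over $k\in\omega$ form the greatest fixed point.
So by Claim 1, an $\omega$-saturated pointed $G$-model satisfying all $\theta^k$ with $k\in\omega$ satisfies $\theta$.
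The class of $G$-models is elementary, so compactness gives $\theta^k\models\theta$ for some finite $k$.
Also $\theta\models\theta^j$ for all finite $j$, because $\theta^j$ is a consequence of $\varphi$ which avoids $(P,Q)$.
In a finite model, $\theta^\infty$ coincides with some $\theta^j$. Therefore $\theta^k\models\theta^\infty$ over finite $G$-models. This proves Claim 2.

\medskip
It remains to decide the condition in Claim 2.
Encode a tree by marking its root, storing each edge label at the child, and attaching to each node $x$ a marked leaf $(x,t)$ for each type $t$.
The relations of the closure are MSO-definable.
So the negation of the recursion gives an MSO formula $\Phi(X,y)$, positive in $X$, whose $k$-th stage is $\{(x,t):x\nVdash\theta^k_t\}$ and whose least fixed point is $\{(x,t):x\nVdash\theta^\infty_t\}$.

Let $F(X)$ say that there is a node $x$, which must be the root in the local case, such that $(x,t)\in X$ for all $t\ni\varphi$. This formula is positive in $X$.
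Let $\Omega$ be an MSO sentence saying that the structure is an encoded tree and that $F$ holds of the least fixed point of $\Phi$. Put
\[
\Phi'(X,y)=\Omega\land(\Phi(X,y)\lor F(X)).
\]
The condition in Claim 2 says that, for some $k$, $F$ holds of the $k$-th stage of $\Phi$ on every tree satisfying $\Omega$.
If this is so, then $\Phi'$ reaches its fixed point in $k+1$ steps.

Conversely, suppose that $\Phi'$ is bounded by $k$, and that $F$ fails of the $k$-th stage of $\Phi$ on a tree satisfying $\Omega$.
Then $\Phi$ and $\Phi'$ have the same stages up to $k+1$ on this tree. So the $k$-th stage is the least fixed point of $\Phi$, contrary to $\Omega$.
Thus an interpolant exists if and only if $\Phi'$ is bounded, and this is decidable by Fact \ref{bow}.
\end{proof}

Unlike Theorem \ref{main}, this argument gives no elementary bound. The following questions remain open.

\begin{prob}
Can the bound $2^{O(|\varphi|^2)}$ on the length of interpolants in Theorem \ref{main} be improved to $2^{O(|\varphi|)}$?
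\end{prob}

\begin{prob}
What is the exact complexity of the existence problems in Theorem \ref{grammar}? Do they remain decidable in the presence of converse modalities?
\end{prob}

\end{document}
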